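\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
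\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The variety of spherical subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the variety formed by all spherical subalgebras of a complex reductive Lie algebra. We classify its points, algebraic or not, up to conjugacy and prove that the algebraic ones are dense. We determine its irreducible components and the subalgebras lying on each of them. Every component is locally a product of an affine space and cones over Segre varieties, so it is normal with rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected reductive complex algebraic group $G$ with Lie algebra~$\fg$. A subalgebra $\fh\subset\fg$ is called \textit{spherical} if $\fh+\fb=\fg$ for some Borel subalgebra~$\fb$. We do not require $\fh$ to be algebraic. Sphericity is an open condition, so the spherical subalgebras form an open subset $\cS$ of the projective variety of all subalgebras of~$\fg$. We give $\cS$ its reduced structure and call it the \textit{variety of spherical subalgebras}. Its geometry records all the ways in which spherical subalgebras deform and degenerate to one another.

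Two parts of $\cS$ are well understood. The first is the set of its algebraic points, which were classified combinatorially by Luna~\cite{Lu2}, Losev~\cite{Lo1}, and Bravi and Pezzini~\cite{BP}. The second consists of the \textit{Demazure embeddings}, the closures of the conjugacy classes of self-normalizing spherical subalgebras. De Concini and Procesi~\cite{DP} proved that they are smooth in the symmetric case. Smoothness in general was conjectured by Brion~\cite{Br1} and proved by Losev~\cite{Lo2}, after work of Luna~\cite{Lu3}. By Alexeev and Brion~\cite[Corollary~3.2]{AB} there are only finitely many Demazure embeddings. Since being self-normalizing is an open condition, each of them is an irreducible component of~$\cS$. Avdeev~\cite{Av1,Av2} constructed explicit degenerations inside a Demazure embedding for a class of subgroups and used them to compute spherical roots. That work is our starting point.

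These results leave most of $\cS$ undescribed. The algebraic spherical subalgebras form countably many conjugacy classes, whereas $\cS$ usually has continuous moduli. Moreover, families have limits of a new kind, such as the graph in $\fg\oplus\CC$ of a Whittaker character. As far as we know, neither the points nor the components of $\cS$ have been determined before. The closest global result is due to Evens and Lu~\cite{EL}, who found the components of the variety of Lagrangian subalgebras of $\fg\oplus\fg$ and proved that they are smooth.

In this paper we describe $\cS$ for every~$\fg$. Let $\fn$ be a self-normalizing spherical subalgebra, let $N\subset G$ be the corresponding connected subgroup, and put $d(\fn)=\dim\fn/[\fn,\fn]$. For $q\ge0$ let $\cS(\fn,q)$ be the set of all conjugates of spherical subalgebras $\fh$ with
\[
[\fn,\fn]\subset\fh\subset\fn,\qquad \dim\fn/\fh=q,
\]
and let $\oS(\fn,q)$ be its closure in~$\cS$. Thus $\oS(\fn,0)$ is the Demazure embedding. Form the \textit{color graph} of~$\fn$: its vertices are the colors of $G/N$, and each simple root that moves some color is an edge joining the colors it moves (a loop if it moves only one). The edge sets of the bipartite connected components are called the \textit{blocks} of~$\fn$. We prove the following.
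\begin{enumerate}
\item Every spherical subalgebra is conjugate to one given by explicit linear equations inside some~$\fn$, and the conjugacies among these are determined (Theorem~\ref{thm_class}).
\item Every spherical subalgebra is a limit of algebraic ones (Theorem~\ref{thm_dense}).
\item The irreducible components of $\cS$ are the nonempty varieties $\oS(\fn,q)$, apart from explicit exceptions with $q=d(\fn)$ (Theorem~\ref{thm_main}).
\item Each $\oS(\fn,q)$ is covered by open sets of the form
\[
\CC^m\times\prod_{\Theta}\mathrm R(|\Theta|,q+1),
\]
where $\Theta$ runs over the blocks and $\mathrm R(k,l)$ is the variety of $k\times l$ matrices of rank at most one (Theorem~\ref{thm_local}). So all components are normal with rational singularities, but they need not be smooth.
\item The subalgebras on $\oS(\fn,q)$ are listed in terms of the classification in~(1) (Theorem~\ref{thm_degen}). The closure in $\cS$ of any single conjugacy class is smooth (Corollary~\ref{crl_orbit}).
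\end{enumerate}
The subalgebras $\fn$ and their colors are given by Luna's spherical systems, so (3) and (4) are a combinatorial description of the components and their singularities.

The key step is to find all additive characters of an arbitrary connected spherical subgroup (Theorem~\ref{thm_add}). We do this by combining the Bernstein--Gelfand--Gelfand resolution with a deformation that turns an additive character into a new spherical root. For characters arising from Whittaker induction, the idea of adjoining simple roots to the spherical roots appears in~\cite[\S\,2.6]{SV}. Our proofs rely on Losev's theorems on automorphisms and on Demazure embeddings, but involve no case-by-case checks. We do not study the natural scheme structure on~$\cS$.

Sections~\ref{sect_prelim} and~\ref{sect_gen} contain notation and known material. Additive characters are treated in~\S\,\ref{sect_whit}, and results (1) and (2) in~\S\,\ref{sect_class}. In~\S\,\ref{sect_comp} we prove (3)--(5), and \S\,\ref{sect_ex} gives examples.

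\section{Preliminaries}\label{sect_prelim}

\subsection{Notation and conventions}

Passing to a finite cover, we assume that $G$ is the product of a simply connected semisimple group and a torus~$C$. Lie algebras of groups are denoted by the matching Gothic letters. We also use the following notation:

$T\subset B$ are a maximal torus and a Borel subgroup of~$G$;

$\Pi$ is the set of simple roots, and $(\cdot\,,\cdot)$ is a Weyl-invariant inner product on the weights;

$P_\alpha\supset B$ is the minimal parabolic subgroup attached to $\alpha\in\Pi$, and $f_\alpha$ is a root vector of weight~$-\alpha$;

$\langle A\rangle$ is the linear span of a set $A$;

$A^\perp\subset\ft$ is the annihilator of a subset $A\subset\ft^*$;

$N_\fg(\fh)$ is the normalizer of a subalgebra $\fh$, and $\overline\fh$ is its algebraic hull;

$\Gr(\fg)$ is the union of the Grassmannians of subspaces of~$\fg$;

$\cS^\circ=\{\fh\in\cS\mid\fh+\fb=\fg\}$.

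Elements of $\ft^*$ are viewed as linear forms on $\fb$ vanishing on $[\fb,\fb]$. For $\fh\in\cS$, the set $G\fh\cap\cS^\circ$ is the open $B$-orbit in~$G\fh$.

\subsection{Characters}\label{subsec_char}

A \textit{character} of a Lie algebra is a linear form vanishing on the derived algebra. By Chevalley's theorem $[\overline\fh,\overline\fh]\subset\fh$, so $\fh$ is cut out in $\overline\fh$ by characters.

Let $K\subset G$ be a connected algebraic subgroup. Each character of $\fk$ is uniquely the sum of a \textit{multiplicative} one (a complex linear combination of differentials of homomorphisms $K\to\CC^\times$) and an \textit{additive} one (the differential of a homomorphism $K\to(\CC,+)$). The common kernel $\fk^\sharp$ of the multiplicative characters is the span of the nilpotent elements of~$\fk$. A connected group normalizing $K$ fixes all multiplicative characters. Hence a character on which it acts with a nontrivial weight is additive.

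\begin{lemma}\label{lemma_gen}
Let $\fh\in\cS^\circ$ and choose $F_\alpha\in\fh\cap(f_\alpha+\fb)$ for each $\alpha\in\Pi$. Then $\fh$ is generated by $\fh\cap\fb$ and the elements~$F_\alpha$.
\end{lemma}

\begin{proof}
An iterated bracket of $k$ elements $F_\alpha$ equals the same bracket of the $f_\alpha$ plus terms of height greater than~$-k$. So the subalgebra generated by the $F_\alpha$ maps onto~$\fg/\fb$.
\end{proof}

\subsection{Submodules of a Verma module}

Let $M$ be the Verma module with highest vector $v_0$ of weight~$0$. For $\alpha\in\Pi$, the vector $f_\alpha v_0$ generates a Verma submodule $M_\alpha$ of highest weight~$-\alpha$. For $\beta\in\Pi\setminus\{\alpha\}$, the vector $f_\beta^{1-\beta^\vee(\alpha)}f_\alpha v_0$ is a highest vector, and the submodule $M_{\beta\alpha}$ it generates lies in $M_\alpha\cap M_\beta$. The $M_{\beta\alpha}$ are the Verma submodules attached to the Weyl group elements of length two. Exactness of the Bernstein--Gelfand--Gelfand resolution of the trivial module at the term $\bigoplus M_\alpha$ (see~\cite[Chapter~6]{Hu}) gives
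\begin{equation}\label{eqn_BGG}
R_\alpha:=M_\alpha\cap\sum_{\beta\ne\alpha}M_\beta=\sum_{\beta\ne\alpha}(M_{\beta\alpha}+M_{\alpha\beta}).
\end{equation}

\subsection{A criterion for closed embeddings}

\begin{lemma}\label{lemma_Nak}
Let $\CC^\times$ act on affine varieties $Y_1,Y_2$ so that every point has a limit at~$0$. Let $\Phi\colon Y_1\to Y_2$ be an equivariant morphism that is a closed embedding on the fixed locus and has injective differential at each fixed point. Then $\Phi$ is a closed embedding.
\end{lemma}

\begin{proof}
The algebra $A=\CC[Y_1]$ is nonnegatively graded, and the image $A'$ of $\CC[Y_2]$ is a graded subalgebra containing~$A_0$. The condition on differentials and Nakayama's lemma over $A_0$ show that $A'_{>0}$ maps onto $A_{>0}/A_{>0}^2$. Induction on the degree gives $A'=A$.
\end{proof}

\section{Generalities on spherical subalgebras}\label{sect_gen}

\subsection{Normalizers, spherical roots, and colors}

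Let $H\subset G$ be a spherical subgroup. The \textit{colors} of $G/H$ are its $B$-stable prime divisors, and $\alpha\in\Pi$ \textit{moves} a color if that color is not $P_\alpha$-stable. We use the following standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} One has $N_G(H)=N_G(H^0)$, the group $N_G(H)/H$ is diagonalizable, and $N_\fg(\fh)$ is self-normalizing. In particular, $N_\fg(\fh)^\sharp=\fh^\sharp$. See \cite[\S\,5]{BrP} and \cite[\S\,3.7]{Av1}.
\item\label{F2} The spherical roots of $G/H$ are linearly independent, pairwise non-acute, nonnegative combinations of simple roots~\cite{Br1}. Up to positive multiples they depend only on $N_\fg(\fh)$; see \cite[\S\,3.7]{Av1}.
\item\label{F3} Assume $\fh\in\cS^\circ$. A root $\alpha\in\Pi$ is proportional to a spherical root if and only if the image of $\fh\cap\fp_\alpha$ in the quotient $\mathfrak{sl}_2$ of $\fp_\alpha$ is a Cartan subalgebra. It moves at most two colors, and exactly two if and only if it is a spherical root. Distinct simple roots can move a common color only if both are spherical roots, or if they are orthogonal and their sum is proportional to a spherical root. In the latter case they do move the same single color. See \cite{Lu1,Lu2} and \cite[\S\,30]{Ti}.
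\end{enumerate}

For any $\fh\in\cS$ put $\nu(\fh)=N_\fg(\overline\fh)$. This is a self-normalizing spherical subalgebra containing $N_\fg(\fh)$.

\begin{lemma}\label{lemma_nu}
If $\fh\in\cS$ is an ideal of a subalgebra $\fk$, then $\nu(\fk)=\nu(\fh)$.
\end{lemma}

\begin{proof}
We have $\overline\fh\subset\overline\fk\subset\nu(\fh)$. As $\nu(\fh)/\overline\fh$ is abelian, $\nu(\fh)\subset\nu(\fk)$. As $\nu(\fk)/\overline\fk$ is abelian, $\nu(\fk)$ normalizes $\nu(\fh)$, so the two coincide.
\end{proof}

\subsection{The wonderful variety of a self-normalizing subalgebra}\label{subsec_wond}

Fix a self-normalizing $\fn\in\cS^\circ$ with connected group~$N$. Let $\widetilde N\subset N_G(\fn)$ be the kernel of the action on the colors of~$G/N$. By~\cite[\S\,7]{Kn}, the space $G/\widetilde N$ has a wonderful embedding $X=X(\fn)$, with base point~$o$. Let $\Sigma$ be its set of spherical roots and let $X_\sigma$ be the boundary divisor attached to $\sigma\in\Sigma$. Let $\cD$ be its set of colors, which is also that of $G/N$, and let $\cD(\alpha)$ be the set of colors moved by~$\alpha$. We need three properties of~$X$.
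\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} (See \cite[\S\,30]{Ti}.) The complement $X_B$ of the colors consists of the points $x$ with $\fg_x\in\cS^\circ$. Let $P$ be its stabilizer, with unipotent radical $P_u$ and Levi subgroup $L\supset T$. Then $X_B\simeq P_u\times Z$ for an $L$-stable subvariety $Z\simeq\CC^\Sigma$ on which $[L,L]$ acts trivially. The coordinates $\zeta_\sigma$ of $Z$ extend to $B$-semi-invariants of weight $-\sigma$ on $X_B$, and $\zeta_\sigma$ is an equation of $X_\sigma\cap X_B$.
\item\label{W2} (See \cite[Theorem~2]{Lo1} and \cite[\S\,2.4]{BL}.) The group $\Gamma=N_G(\fn)/\widetilde N$ of equivariant automorphisms of $X$ is generated by involutions $\gamma_\alpha$, with $\alpha$ running over a subset of $\Pi\cap\Sigma$. The element $\gamma_\alpha$ changes the sign of $\zeta_\alpha$ and swaps the two colors in $\cD(\alpha)$. It fixes the other coordinates and colors.
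\item\label{W3} (See \cite{Br1,Lo2}.) Let $\fn_x\subset\fg_x$ be the kernel of the action on the normal space to $Gx$ at~$x$. The map $x\mapsto\fn_x$ induces a closed embedding $X/\Gamma\to\Gr(\fg)$.
\end{enumerate}
We take $Z$ to be the preimage of a slice in the wonderful variety $X/\Gamma$, so that $Z$ is $\Gamma$-stable. After conjugating $\fn$ by an element of $P_u$, we may assume $o\in Z$. Such a conjugation preserves $\fb$ and the cosets $f_\alpha+\fb$, and we use it to transport all constructions below to any self-normalizing member of~$\cS^\circ$.

For $x\in Z$ put $\Sigma_x=\{\sigma\in\Sigma\mid\zeta_\sigma(x)\ne0\}$. The closure of $Gx$ is wonderful with spherical roots $\Sigma_x$ and the same group~$P$. Hence $\fg_x$ is self-normalizing. We call any conjugate of $\fg_x$ the \textit{face} of $\fn$ obtained by \textit{deleting} $\Sigma\setminus\Sigma_x$. By~\ref{W1},
\begin{equation}\label{eqn_stab}
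\fg_x\cap\fp=[\fl,\fl]+\Sigma_x^\perp,\qquad \fn_x\cap\fp=[\fl,\fl]+\Sigma^\perp,\qquad \fn_x\in\cS^\circ.
\end{equation}

\begin{lemma}\label{lemma_lim}
For each $\fh\in\oS(\fn,q)$ there is $x\in X$ with $[\fn_x,\fn_x]\subset\fh\subset\fn_x$. For such $x$ one has $\nu(\fh)=\fg_x$.
\end{lemma}

\begin{proof}
The inclusions define a closed subset of $X\times\Gr(\fg)$. Its image in $\Gr(\fg)$ is closed and contains $\cS(\fn,q)$. The second claim follows by applying Lemma~\ref{lemma_nu} twice.
\end{proof}

\subsection{Line bundles and blocks}\label{subsec_E}

For the facts on line bundles used here, see \cite[\S\S\,2.1, 2.2]{Br2} and \cite[\S\,6]{Lu2}. The group $E_\ZZ$ of $G$-linearized line bundles on $X$ is the direct sum of $\ZZ\cD$ and the character group of~$C$. Put $E=E(\fn)=E_\ZZ\otimes\CC$, and write $e_D$ for the coefficient of a color $D$ in $e\in E$.

Each $e\in E_\ZZ$ has a $B$-semi-invariant rational section $s_e$ with divisor $\sum e_DD$, unique up to a scalar. Its weight defines a linear map $\omega\colon E\to\ft^*$, and
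\begin{equation}\label{eqn_omega}
\alpha^\vee(\omega(e))=m_\alpha\sum_{D\in\cD(\alpha)}e_D\qquad(\alpha\in\Pi),
\end{equation}
where $m_\alpha=2$ if $2\alpha\in\Sigma$ and $m_\alpha=1$ otherwise. The class $\widehat\sigma$ of $X_\sigma$ satisfies $\omega(\widehat\sigma)=\sigma$. We put $\hS=\{\widehat\sigma\mid\sigma\in\Sigma\}$ and $\Omega(\fn)=\omega(E)$. Pulling back along $g\mapsto go$ turns sections into functions on~$G$. Up to scalars, the $s_e$ give all invertible functions on the open set~$BN$.

For $x\in X_B$ define $\mu_e(x)\in\fg^*$ by
\[
\mu_e(x)(v)=(vs_e)(x)/s_e(x),
\]
and extend linearly to $e\in E$. This form restricts to $\omega(e)$ on $\fb$, and on $\fg_x$ to the character of the fiber at~$x$. The map $e\mapsto\mu_e(o)$ identifies $E$ with the space of linear forms on $\fg$ whose restrictions to $\fb$ and to $\fn$ are multiplicative characters. We use this identification throughout. Restriction to $\fn$ gives
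\begin{equation}\label{eqn_E}
E/\langle\hS\rangle\simeq(\fn/\fn^\sharp)^*.
\end{equation}
For $x\in Z$ we obtain a linear map
\[
\res_x\colon E(\fn)\to E(\fg_x),\qquad e\mapsto\mu_e(x),
\]
which commutes with~$\omega$. The subalgebra $\fn_x$ is the common kernel of $\res_x\hS$ on~$\fg_x$.

Let $\cB$ be the set of blocks of $\fn$, as defined in the introduction. A block contains no loop, so it is a subset of $\Pi\cap\Sigma$. For $\Theta\in\cB$ let $\kappa_\Theta\in E_\ZZ$ be the sum of the colors on one side of the bipartition minus the sum of those on the other. By~\eqref{eqn_omega}, the $\kappa_\Theta$ form a basis of $\Ker\omega$.

If $\gamma_\alpha$ is as in~\ref{W2}, then $\{\alpha\}$ is a block. Indeed, a root $\beta\ne\alpha$ moving one color of $\cD(\alpha)$ would move both, and \eqref{eqn_omega} would give $\beta^\vee(\alpha)=2$.

\begin{lemma}\label{lemma_Omega}
If $\fm$ is a face of $\fn$, then $\Omega(\fn)\subset\Omega(\fm)$. Equality holds if and only if no deleted spherical root is proportional to a sum of two orthogonal simple roots.
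\end{lemma}

\begin{proof}
By~\eqref{eqn_omega}, $\Omega(\fn)^\perp$ consists of the elements $\sum c_\alpha\alpha^\vee$ such that, for each color, the sum of $m_\alpha c_\alpha$ over the roots moving it is zero. By~\ref{F3}, the part of such an element with $\alpha\in\Pi\cap\Sigma$ again lies in $\Omega(\fn)^\perp$. This part annihilates $\Pi\cap\Sigma$, so it vanishes. Thus $\Omega(\fn)^\perp$ has a basis consisting of the simple coroots of $L$ and the differences $\alpha^\vee-\beta^\vee$, one for each orthogonal pair $\{\alpha,\beta\}$ whose sum is proportional to a spherical root. The same holds for $\fm$, with the same~$L$.
\end{proof}

\section{Whittaker classes and additive characters}\label{sect_whit}

We keep the notation of \S\S\,\ref{subsec_wond} and~\ref{subsec_E}.

\begin{definition}
An element $a\in E_\ZZ$ is a \textit{Whittaker class} of $\fn$ if $\alpha=\omega(a)$ is a simple root, $(\alpha,\sigma)\le0$ for all $\sigma\in\Sigma$, and $a_D\le0$ for every color $D$ moved by a simple root other than~$\alpha$.
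\end{definition}

\begin{lemma}\label{lemma_indep}
For any set $J$ of Whittaker classes, the sets $\Sigma$ and $\omega(J)$ are disjoint and their union is linearly independent. The elements of $J$ have distinct nonzero restrictions to~$\fn$.
\end{lemma}

\begin{proof}
Disjointness is clear. The elements of $\Sigma\cup\omega(J)$ are pairwise non-acute and lie in an open half-space, so they are independent. The last claim follows from~\eqref{eqn_E}, because $\omega$ is injective on~$\langle\hS\rangle$.
\end{proof}

In the next three statements, $a\in E_\ZZ$ is any element such that $\alpha=\omega(a)$ is a simple root not proportional to a spherical root. The section $s_{-a}$ is a highest vector of weight $-\alpha$ in the $\fg$-module $\CC[X_B]s_{-a}$. Hence there is a homomorphism
\[
\varphi_a\colon M_\alpha\to\CC[X_B]s_{-a},\qquad f_\alpha v_0\mapsto s_{-a}.
\]

\begin{lemma}\label{lemma_pole}
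Let $\beta\in\Pi\setminus\{\alpha\}$. Then $\varphi_a(M_{\beta\alpha})=0$ if and only if $a_D\le0$ for all $D\in\cD(\beta)$.
\end{lemma}

\begin{proof}
If the inequalities hold, then $s_{-a}$ is regular on a $P_\beta$-stable open set. The sections over this set form a rational $P_\beta$-module, so $f_\beta^{1-\beta^\vee(\alpha)}s_{-a}=0$. Otherwise $s_{-a}$ has a pole along some $D\in\cD(\beta)$. The vector field of $f_\beta$ is not tangent to $D$, so each application of $f_\beta$ increases the order of this pole.
\end{proof}

\begin{lemma}\label{lemma_psi}
Assume $\varphi_a(R_\alpha)=0$. Take $x\in Z$ and put $\mu=\mu_a(x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\psi\in\fg^*$ such that, for all $\beta\in\Pi$ and $v,w\in\fg_x$,
\begin{equation}\label{eqn_psi}
\psi(\fb)=0,\qquad\psi(f_\beta)=\delta_{\alpha\beta},\qquad\psi([v,w])=\mu(w)\psi(v)-\mu(v)\psi(w).
\end{equation}
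\item Assume also $\alpha\notin\langle\Sigma_x\rangle$. For $\varepsilon\ne0$ the space
\[
\fk_\varepsilon=\{v\in\fg_x\mid\mu(v)=\varepsilon\psi(v)\}
\]
is an algebraic spherical subalgebra, and each element of $\Sigma_x\cup\{\alpha\}$ is proportional to one of its spherical roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eqn_BGG}, $\varphi_a$ extends to a homomorphism on $\sum_\beta M_\beta$ that vanishes on $M_\beta$ for all $\beta\ne\alpha$. This sum contains~$\fg v_0$. Put $c(v)=\varphi_a(vv_0)$ and $\psi(v)=c(v)(x)/s_{-a}(x)$. The first two identities are immediate. The third holds because $c([v,w])=vc(w)-wc(v)$ and $\fg_x$ acts on the fiber at $x$ by~$-\mu$.

(b) Choose $t\in\Sigma_x^\perp$ with $\alpha(t)=1$. By~\eqref{eqn_psi}, $\pi=(\mu,\psi)$ is a homomorphism from $\fg_x$ to a nonabelian two-dimensional Lie algebra, whose derived algebra is the line $\mu=0$. It is surjective already on $\fg_x\cap\fp_\alpha$, which contains $t$ and an element of $f_\alpha+\fb$. For every $\varepsilon\in\CC$ the space $\fk_\varepsilon$ is the preimage of a line, hence a subalgebra. It lies in $\cS^\circ$ because $\fg_x=\fk_\varepsilon\oplus\CC t$. From now on let $\varepsilon\ne0$. Then the line is self-normalizing, so $\fk_\varepsilon$ is its own normalizer in $\fg_x$ and is therefore algebraic.

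The weight $\alpha=\omega(a)$ vanishes on $\ft\cap[\fl,\fl]$, so it is not a root of~$L$. By~\eqref{eqn_stab}, the map $\pi$ and the projection $\fp_\alpha\to\mathfrak{sl}_2$ then have the same kernel on $\fg_x\cap\fp_\alpha$, namely $\{v\in\fg_x\cap\fb\mid\alpha(v)=0\}$. So the image of $\fg_x\cap\fp_\alpha$ in $\mathfrak{sl}_2$ is a Borel subalgebra, and the image of $\fk_\varepsilon\cap\fp_\alpha$ is a line in it other than the derived algebra. By~\ref{F3}, $\alpha$ is proportional to a spherical root of~$\fk_\varepsilon$.

The group $\exp(\CC t)$ fixes $\mu|_{\fg_x}$ and rescales $\psi|_{\fg_x}$ nontrivially, so $\fk_0$ is a limit of conjugates of~$\fk_\varepsilon$. By~\ref{F1} and Lemma~\ref{lemma_lim}, $\nu(\fk_0)$ is a face of~$\nu(\fk_\varepsilon)$. Since $\fk_0$ is an ideal of $\fg_x$, we have $\nu(\fk_0)=\fg_x$. Now \ref{F2} gives the claim for the elements of~$\Sigma_x$.
\end{proof}

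\begin{proposition}\label{prop_crit}
One has $\varphi_a(R_\alpha)=0$ if and only if $a$ is a Whittaker class.
\end{proposition}

\begin{proof}
Assume $\varphi_a(R_\alpha)=0$. Lemma~\ref{lemma_pole} gives the inequalities on the~$a_D$. For $\sigma\in\Sigma$, apply Lemma~\ref{lemma_psi}(b) to a point $x$ with $\Sigma_x=\{\sigma\}$. Then \ref{F2} yields $(\alpha,\sigma)\le0$.

Conversely, let $a$ be a Whittaker class and let $\beta\ne\alpha$. Lemma~\ref{lemma_pole} gives $\varphi_a(M_{\beta\alpha})=0$. Put $k=-\alpha^\vee(\beta)$. If $k=0$, then $M_{\alpha\beta}=M_{\beta\alpha}$. If $k>0$, the highest vector of $M_{\alpha\beta}$ maps to $gs_{-a}$, where $g\in\CC[X_B]$ is $B$-semi-invariant of weight $-(\beta+k\alpha)$. If $g$ were nonzero, it would be a monomial in the $\zeta_\sigma$, so $\beta+k\alpha$ would be a nonnegative combination of spherical roots. This is impossible since $\alpha^\vee(\beta+k\alpha)=k>0$. Hence $\varphi_a(M_{\alpha\beta})=0$.
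\end{proof}

For a Whittaker class $a$, let $\psi_a\in\fn^*$ be the restriction of the form given by Lemma~\ref{lemma_psi}(a) for $x=o$. By Lemma~\ref{lemma_gen}, it is determined by~\eqref{eqn_psi}.

Call a subspace $V\subset E$ \textit{admissible} if $\hS\subset V$ and $\omega|_V$ is injective. For any subspace $V\supset\hS$, let $\fh(V)\subset\fn$ be the common kernel of the elements of~$V$. We shall often use the following observation:
\begin{equation}\label{eqn_trans}
\parbox{0.82\textwidth}{a subspace $\fh$ of $\fk\in\cS^\circ$ satisfies $\fh+\fb=\fg$ if and only if its annihilator in $\fk^*$ restricts injectively to $\fk\cap\fb$.}
\end{equation}
Together with \eqref{eqn_stab} and \eqref{eqn_E}, it shows that $\fh(V)\in\cS^\circ$ exactly when $V$ is admissible. By~\ref{F1}, the algebraic $\fh\in\cS^\circ$ with $\nu(\fh)=\fn$ are the $\fh(V)$ with $V$ admissible and \textit{rational}, that is, spanned by elements of~$E_\ZZ$. This is the Lie algebra form of Luna's augmentations~\cite[\S\,6]{Lu2}.

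\begin{theorem}\label{thm_add}
Let $V$ be admissible and rational. The restrictions of the forms $\psi_a$, where $a$ runs over the Whittaker classes in $V$, are a basis of the space of additive characters of $\fh=\fh(V)$.
\end{theorem}

\begin{proof}
Choose $F_\beta\in\fh$ as in Lemma~\ref{lemma_gen}. For a Whittaker class $a\in V$, the form $\psi_a|_\fh$ is a character by~\eqref{eqn_psi}. The torus $\exp(\Sigma^\perp)$ acts on it with weight $\omega(a)$, which is nontrivial by Lemma~\ref{lemma_indep}, so it is additive. Since $\omega|_V$ is injective, the values on the $F_\beta$ show that these characters are linearly independent.

Now let $H$ be the connected group of $\fh$, and let $\psi\colon H\to\CC$ be a homomorphism. We denote its differential by the same letter. The algebra $\fh\cap\fp=[\fl,\fl]+\omega(V)^\perp$ is that of a reductive subgroup, so $\psi$ vanishes on $H\cap B$. Hence $F(bh)=\psi(h)$ defines a regular function on the open set $BH=BN$ of~$G$. Let $\fg$ act on $\CC[BH]$ by left translations, and let $\varphi\colon M\to\CC[BH]$ send $v_0$ to~$F$.

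Right translation by an element of $H$ changes $F$ by a constant. So $f_\alpha F$ is right $H$-invariant for each $\alpha\in\Pi$. It is also $B$-semi-invariant of weight $-\alpha$, and its value at the identity is $-\psi(F_\alpha)$. Put $I=\{\alpha\in\Pi\mid\psi(F_\alpha)\ne0\}$. Then $\varphi(M_\alpha)=0$ for $\alpha\notin I$.

Let $\alpha\in I$. The kernel of $H\cap P_\alpha\to\mathrm{PGL}_2$ lies in $B$, so $\psi$ descends to a nonzero additive character of the image. By~\ref{F3}, $\alpha$ is not proportional to a spherical root and moves at most one color. The function $f_\alpha F$ is invertible on $BN$, so it is a multiple of the pullback of $s_{-a}$ for some $a=a(\alpha)\in E_\ZZ$. Its weights show that $\omega(a)=\alpha$ and $a\in V$. Pullback of sections is injective and $\fg$-equivariant, so $\varphi|_{M_\alpha}$ and $\varphi_a$ have the same kernel.

We claim that $\varphi(M_{\beta\alpha})=0$ for all distinct $\alpha,\beta\in\Pi$. If one of the two roots is not in $I$, this follows from $M_{\beta\alpha}\subset M_\alpha\cap M_\beta$. If both are in $I$, then by~\eqref{eqn_omega} a color moved by $\beta$ has coefficient $\beta^\vee(\alpha)\le0$ in $a(\alpha)$, and Lemma~\ref{lemma_pole} applies.

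By~\eqref{eqn_BGG} and Proposition~\ref{prop_crit}, each $a(\alpha)$ is therefore a Whittaker class. The characters $\psi$ and $\sum_{\alpha\in I}\psi(F_\alpha)\psi_{a(\alpha)}$ agree on the generators of Lemma~\ref{lemma_gen}, so they agree on~$\fh$.
\end{proof}

\begin{corollary}\label{crl_derived}
One has $[\fn,\fn]=\fn^\sharp$, and hence $d(\fn)=\dim E-|\Sigma|$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma_indep}, the space $\langle\hS\rangle$ contains no Whittaker class. So $\fn$ has no nonzero additive character.
\end{proof}

\section{Classification of spherical subalgebras}\label{sect_class}

\subsection{The classification theorem}

Every spherical subalgebra is conjugate to some $\fh\in\cS^\circ$. The conjugacy class of $\nu(\fh)$ is an invariant, and after a further conjugation by $B$ we may assume that $\nu(\fh)$ is any given representative in~$\cS^\circ$. So it suffices to classify the $\fh\in\cS^\circ$ with $\nu(\fh)=\fn$.

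\begin{definition}
A \textit{datum} for $\fn$ is a pair $(V,\eta)$ consisting of an admissible subspace $V\subset E$ and linear forms $\eta_a\in V^*$ indexed by the Whittaker classes. We require that $J=\{a\mid\eta_a\ne0\}$ be contained in $V$ and that every $\eta_a$ vanish on $\hS\cup J$. To a datum we attach the space
\[
\fh(V,\eta)=\Bigl\{v\in\fn\Bigm|e(v)=\sum_{a\in J}\eta_a(e)\psi_a(v)\ \text{for all}\ e\in V\Bigr\}.
\]
\end{definition}

\begin{theorem}\label{thm_class}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $(V,\eta)\mapsto\fh(V,\eta)$ is a bijection from the data for $\fn$ onto the set $\{\fh\in\cS^\circ\mid\nu(\fh)=\fn\}$.
\item Two data give conjugate subalgebras if and only if one is obtained from the other by applying an element of $\Gamma$ and multiplying each $\eta_a$ by a nonzero scalar.
\item The subalgebra $\fh(V,\eta)$ is algebraic if and only if $\eta=0$ and $V$ is rational.
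\end{enumerate}
\end{theorem}

\begin{proof}
(a) The space $\fh(V,\eta)$ lies in the ideal $\fh(\langle\hS\cup J\rangle)$ of $\fn$, and by~\eqref{eqn_psi} it is cut out there by characters. So it is a subalgebra. The $\psi_a$ vanish on $\fn\cap\fb$, so it lies in $\cS^\circ$ by~\eqref{eqn_trans}. Lemma~\ref{lemma_nu} gives $\nu(\fh(V,\eta))=\fn$.

To prove surjectivity, take $\fh\in\cS^\circ$ with $\nu(\fh)=\fn$ and write $\overline\fh=\fh(V_0)$. Since $\overline\fh{}^\sharp=\fn^\sharp$, the multiplicative characters of $\overline\fh$ form the space~$E/V_0$. By Theorem~\ref{thm_add}, the annihilator of $\fh$ in $\overline\fh{}^*$ is a subspace of
\[
E/V_0\oplus\bigoplus_a\CC\psi_a,
\]
where $a$ runs over the Whittaker classes in~$V_0$. By~\eqref{eqn_trans}, the map $(e,\psi)\mapsto\omega(e)\in\ft^*/\omega(V_0)$ is injective on this subspace. So the subspace is the graph of a linear map $e\mapsto-\sum\eta_a(e)\psi_a$ on $V/V_0$, for an admissible $V\supset V_0$. Then $(V,\eta)$ is a datum and $\fh=\fh(V,\eta)$.

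For injectivity, note that by~\eqref{eqn_psi} the restriction of $\psi_a$ to $[\fn,\fn]$ is an eigenvector of $\fn$ with weight~$a|_\fn$. It is nonzero, because $\psi_a([t,F_\alpha])=-\alpha(t)$ for $\alpha=\omega(a)$, $t\in\Sigma^\perp$ and $F_\alpha\in\fn\cap(f_\alpha+\fb)$. These weights are distinct by Lemma~\ref{lemma_indep}. Hence the sum $E/\langle\hS\rangle+\sum_a\CC\psi_a$ over all Whittaker classes is direct in~$\fn^*$. So the annihilator of $\fh(V,\eta)$ determines $V$ and~$\eta$.

(b) Conjugate members of $\cS^\circ$ are conjugate by some $b\in B$, and in our case $b$ must normalize~$\fn$. The group $B\cap N_G(\fn)$ maps onto $\Gamma$, since $\Gamma$ preserves the open $B$-orbit of $X$, and it acts on $E$ through~$\Gamma$. The characterization~\eqref{eqn_psi} gives $b\psi_a=\alpha(b)\psi_{ba}$ with $\alpha=\omega(a)$. By Lemma~\ref{lemma_indep}, the subgroup $\exp(\Sigma^\perp)$ rescales the $\psi_a$ with $a\in J$ independently of one another.

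(c) This follows from (a) and the description of the algebraic subalgebras in~\S\,\ref{sect_whit}.
\end{proof}

\subsection{Density of algebraic subalgebras}

\begin{proposition}\label{prop_fam}
The set $\cS(\fn,q)$ is nonempty if and only if $q\le d(\fn)-|\cB|$. In that case it is irreducible and constructible, of dimension
\[
\dim\fg/\fn+q(d(\fn)-q),
\]
and its algebraic members are dense in it. Sets attached to different pairs $(\fn,q)$, with $\fn$ taken up to conjugacy, are disjoint.
\end{proposition}

\begin{proof}
By Corollary~\ref{crl_derived}, the subspaces between $[\fn,\fn]$ and $\fn$ are the $\fh(V)$ with $V\supset\hS$. If $g\fh(V)\in\cS^\circ$, then $g\fn\in\cS^\circ$, so $g\in BN$ and $\fh(V)\in\cS^\circ$. Hence $\fh(V)$ is spherical exactly when $V$ is admissible. The admissible $V$ of dimension $|\Sigma|+q$ form an open subset of a Grassmannian of dimension $q(d(\fn)-q)$. It is nonempty if and only if $q\le d(\fn)-\dim\Ker\omega$, and its rational points are dense. The rest follows from $\nu(\fh(V))=\fn=N_\fg(\fh(V))$.
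\end{proof}

\begin{theorem}\label{thm_dense}
The variety $\cS$ is the union of the finitely many nonempty sets $\oS(\fn,q)$. In particular, the algebraic subalgebras are dense in~$\cS$.
\end{theorem}

\begin{proof}
There are finitely many $\fn$ up to conjugacy by~\cite[Corollary~3.2]{AB}. Take a datum $(V,\eta)$ for~$\fn$. By Lemma~\ref{lemma_indep} there are forms $a^*\in V^*$, $a\in J$, that vanish on $\hS$ and satisfy $a^*(a')=\delta_{aa'}$ for $a'\in J$. For $\varepsilon\in\CC$ put
\[
\fh_\varepsilon=\Bigl\{v\in\fn\Bigm|e(v)=\sum_{a\in J}(\eta_a+\varepsilon a^*)(e)\,\psi_a(v)\ \text{for all}\ e\in V\Bigr\}.
\]
Restricting the equations to $\fn\cap\fb$ shows that these spaces have constant dimension and satisfy $\fh_\varepsilon+\fb=\fg$. So they depend regularly on $\varepsilon$, and $\fh_0=\fh(V,\eta)$.

Let $\varepsilon\ne0$. The equations with $e\in J$ read $a=\varepsilon\psi_a$. By Lemma~\ref{lemma_psi}(b) each of them defines an algebraic subalgebra of~$\fn$. Let $\fk$ be the intersection of these subalgebras. It is algebraic, and it is spherical because it contains~$\fh_\varepsilon$. On $\fk$ we have $\psi_a=a/\varepsilon$, so $\fh_\varepsilon$ is cut out in $\fk$ by multiplicative characters. By~\ref{F1},
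\[
[\nu(\fk),\nu(\fk)]\subset\nu(\fk)^\sharp=\fk^\sharp\subset\fh_\varepsilon\subset\nu(\fk).
\]
Thus $\fh_\varepsilon$ belongs to one of the families of Proposition~\ref{prop_fam}, and $\fh_0$ belongs to the closure of their union.
\end{proof}

\section{Irreducible components and their singularities}\label{sect_comp}

\subsection{Local structure}\label{subsec_local}

Fix $(\fn,q)$ with $\cS(\fn,q)\ne\varnothing$. A member of $\cS(\fn,q)$ can degenerate in two ways: its normalizer can move to the boundary of $X$, and the space $V$ can approach $\Ker\omega$. The next lemma controls how these interact.

\begin{lemma}\label{lemma_kappa}
After a rescaling of the coordinates $\zeta_\alpha$, for all $\Theta\in\cB$, $\beta\in\Pi$ and $x\in Z$ the value $\mu_{\kappa_\Theta}(x)(f_\beta)$ equals $\zeta_\beta(x)$ if $\beta\in\Theta$ and $0$ otherwise. Moreover, there are morphisms $\varrho_\alpha\colon Z\to\fg^*$ with
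\[
\mu_{\kappa_\Theta}(x)=\sum_{\alpha\in\Theta}\zeta_\alpha(x)\varrho_\alpha(x).
\]
\end{lemma}

\begin{proof}
The section $s=s_{\kappa_\Theta}$ is $B$-invariant. So $(f_\beta s)/s$ is a $B$-semi-invariant of weight $-\beta$ on~$X_B$. It vanishes exactly when $s$ is $P_\beta$-invariant. As $X$ is complete, this happens exactly when the divisor of $s$ is $P_\beta$-stable, that is, when $\beta\notin\Theta$. For $\beta\in\Theta$ it is therefore a nonzero multiple of~$\zeta_\beta$.

Consequently the restriction of $s$ to the $G$-stable subvariety $\bigcap_{\alpha\in\Theta}X_\alpha$ is annihilated by $\fb$ and all $f_\beta$, hence by~$\fg$. So $\mu_{\kappa_\Theta}$ vanishes on the subspace of $Z$ where $\zeta_\alpha=0$ for all $\alpha\in\Theta$. This gives the second claim.
\end{proof}

Fix a complement $\fa$ to $\Sigma^\perp$ in $\ft$ and a $\Gamma$-invariant linear section $j\colon\Omega(\fn)\to E$ of~$\omega$. A chart will depend on a choice of linearly independent $t_1,\dots,t_q\in\Sigma^\perp$. Put $\fa_0=\langle t_1,\dots,t_q\rangle$ and
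\begin{gather*}
\cA=\{\fh\in\Gr(\fg)\mid\fg=\fh\oplus\fa_0\oplus\fa\oplus\fp_u\},\\
\cU=\{(\lambda_1,\dots,\lambda_q)\in\Omega(\fn)^q\mid\lambda_i(\fa)=0,\ \lambda_i(t_k)=\delta_{ik}\}.
\end{gather*}
The set $\cA$ is an affine space, open in $\Gr(\fg)$ and stable under $P_u$ and~$T$. The set $\cU$ is an affine space or is empty.

Let $\widetilde Y$ be the variety of triples $p=(\lambda,x,y)$, where $\lambda\in\cU$, $x\in Z$, and $y$ assigns a vector $y_\alpha\in\CC^q$ to each root $\alpha$ lying in a block, subject to one condition for each $\Theta\in\cB$:
\[
\text{the matrix with rows}\ (\zeta_\alpha(x),y_\alpha),\ \alpha\in\Theta,\ \text{has rank at most}\ 1.
\]
We put $y_\beta=0$ for the other simple roots~$\beta$. The group $\Gamma$ acts on $\widetilde Y$ through~$x$. It only changes signs of coordinates $\zeta_\alpha$ with $\{\alpha\}\in\cB$, and these are subject to no condition. Hence, if $\cU\ne\varnothing$,
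\begin{equation}\label{eqn_Y}
Y:=\widetilde Y/\Gamma\simeq(\text{an affine space})\times\prod_{\Theta\in\cB}\mathrm R(|\Theta|,q+1).
\end{equation}
For $p\in\widetilde Y$ put
\[
\chi_i(p)=\mu_{j(\lambda_i)}(x)+\sum_\alpha y_{\alpha,i}\varrho_\alpha(x),\qquad
\Phi(p)=\fn_x\cap\bigcap_{i=1}^q\Ker\chi_i(p).
\]

Let $\widetilde Y^\circ$ be the dense open subset where $\Sigma_x=\Sigma$. On it we have $y_\alpha=\zeta_\alpha(x)\xi_\Theta$ for $\alpha\in\Theta$, with arbitrary $\xi_\Theta\in\CC^q$. By Lemma~\ref{lemma_kappa},
\begin{equation}\label{eqn_e}
\chi_i(p)=\mu_{e_i}(x),\quad\text{where}\quad e_i=j(\lambda_i)+\sum_\Theta\xi_{\Theta,i}\kappa_\Theta.
\end{equation}
By continuity, for all $p\in\widetilde Y$ the form $\chi_i(p)$ restricts to a character of $\fn_x$, and
\begin{equation}\label{eqn_chi}
\chi_i(p)|_\fb=\lambda_i,\qquad\chi_i(p)(f_\beta)=\mu_{j(\lambda_i)}(x)(f_\beta)+y_{\beta,i}\quad(\beta\in\Pi).
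\end{equation}
In particular $\fn_x=\Phi(p)\oplus\fa_0$. Since $\fg=\fn_x\oplus\fa\oplus\fp_u$ by~\eqref{eqn_stab}, $\Phi$ is a morphism $\widetilde Y\to\cA$.

On $\widetilde Y^\circ$, an element $\gamma\in\Gamma$ replaces $(x,e_i)$ by $(\gamma x,\gamma e_i)$, which changes neither $\fn_x$ nor $\mu_{e_i}(x)$. So $\Phi$ descends to~$Y$. Likewise \eqref{eqn_e} shows that $\Phi$ is $T$-equivariant, where $T$ fixes $\lambda$, acts on $x\in Z$, and multiplies $y_\alpha$ by~$\alpha$.

\begin{theorem}\label{thm_local}
The map $(u,p)\mapsto u\Phi(p)$ is an isomorphism
\[
P_u\times Y\xrightarrow{\ \sim\ }\oS(\fn,q)\cap\cA.
\]
The $G$-translates of these open sets, for all choices of the $t_i$, cover $\oS(\fn,q)$. Consequently $\oS(\fn,q)$ is normal and Cohen--Macaulay with rational singularities. It is smooth if and only if $q=0$ or every block has one element.
\end{theorem}

\begin{proof}
\textit{Step}~1: $P_u\Phi(\widetilde Y^\circ)=\cS(\fn,q)\cap\cA$. One inclusion follows from~\eqref{eqn_e}. For the other, let $\fh\in\cS(\fn,q)\cap\cA$. Since $\nu(\fh)\in\cS^\circ$, after conjugating by $P_u$ we have $\nu(\fh)=\fn_x$ with $x\in Z$ and $\Sigma_x=\Sigma$. Then $\fn_x=\fh\oplus\fa_0$. By Corollary~\ref{crl_derived} and~\eqref{eqn_E}, $\fh$ is cut out by forms $\mu_{e_i}(x)$ with $\omega(e_i)(t_k)=\delta_{ik}$. Changing the $e_i$ by elements of $\langle\hS\rangle$, we arrange that $\omega(e_i)(\fa)=0$. Then the $e_i$ have the form~\eqref{eqn_e}.

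\textit{Step}~2: $P_u\times Y\to\cA$ is a closed embedding. We may assume $\cU\ne\varnothing$. We apply Lemma~\ref{lemma_Nak} to a central one-parameter subgroup of $L$ with positive weights on~$\fp_u$. It has nonnegative weights on~$\cA$. It is positive on $\Sigma$, because spherical roots are orthogonal to the roots of~$L$. So it contracts $P_u\times Y$ to the fixed locus $\cU$, which is given by $u=1$, $y=0$ and $x=z$, the origin of~$Z$. Here $\fg_z=\fp^-$ is the parabolic subalgebra opposite to $\fp$, and
\[
\Phi(\lambda,z,0)=\fp_u^-+[\fl,\fl]+(\Sigma\cup\{\lambda_1,\dots,\lambda_q\})^\perp.
\]
This is an injective affine-linear map $\cU\to\cA$, hence a closed embedding.

As in Luna's treatment of Demazure embeddings~\cite{Lu3}, we check the differential one weight at a time. Let $(u,w)\in\fp_u\oplus T_\lambda Y$ be a $T$-eigenvector of weight $\tau$ in its kernel at $\lambda\in\cU$. Vectors of weight $0$ are tangent to $\cU$, so $\tau\ne0$. If $w=0$, then $u$ normalizes $\Phi(\lambda,z,0)$, so $u\in\fp^-$ by Lemma~\ref{lemma_nu} and $u=0$. Hence $w\ne0$. Then $\tau\in\langle\Sigma\rangle$, and $u$ commutes with~$\fa_0$.

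Compose our map with the morphism $\fh\mapsto\fh\oplus\fa_0$ on~$\cA$. On pairs $(g,p)$ with $g\in P_u$ centralizing $\fa_0$, the composite is $(g,p)\mapsto\fn_{gx}$. By~\ref{W3}, $u=0$ and $w$ projects to zero in the tangent space of~$Z/\Gamma$. So $\tau$ is a root $\alpha$ in a block, and $w$ is tangent to the linear subspace of $Y$ on which only $y_\alpha$ varies. On that subspace $\Phi(p)$ contains $f_\alpha-\sum_iy_{\alpha,i}t_i$ by~\eqref{eqn_chi}. Hence the differential is injective there, a contradiction.

Steps 1 and 2 prove the first claim.

\textit{Step}~3: the charts cover. Let $\fh\in\oS(\fn,q)$. We may assume $\fh\in\cS^\circ$. The point $x$ of Lemma~\ref{lemma_lim} then lies in $X_B$, and after conjugating by $P_u$ it lies in~$Z$. As $[\fl,\fl]\subset\fh$, formula~\eqref{eqn_stab} gives $\fn_x=\fh+\Sigma^\perp$. Choose $t_i\in\Sigma^\perp$ with $\fn_x=\fh\oplus\fa_0$. Then $\fh\in\cA$.

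The remaining claims follow from~\eqref{eqn_Y}. Indeed, $\mathrm R(k,l)$ is a normal toric variety, and it is smooth exactly when $k=1$ or $l=1$.
\end{proof}

\subsection{Degenerations}

\begin{theorem}\label{thm_degen}
Up to conjugacy, the members of $\oS(\fn,q)$ are exactly the subalgebras $\fh(V',\eta)$, where $x\in Z$ and $(V',\eta)$ is a datum for $\fg_x$ with the following properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $V'=\res_xV$ for an admissible $V\subset E(\fn)$ of dimension $|\Sigma|+q$;
\item $\eta_a=0$ unless $a=\res_x\widehat\alpha$ for a root $\alpha$ in a block disjoint from $\Sigma_x$;
\item the $\eta_a$ vanish on $\res_x\hS$, and those coming from one block span a space of dimension at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_local}, it suffices to find the datum of $\Phi(p)$ for $p=(\lambda,x,y)$. Inside $\fg_x$ we have $\fn_x=\fh(\langle\res_x\hS\rangle)$, which settles the case $q=0$. Let $q\ge1$.

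For blocks meeting $\Sigma_x$ we still have $y_\alpha=\zeta_\alpha(x)\xi_\Theta$. For the other blocks $\res_x\kappa_\Theta=0$, and we choose $\xi_\Theta$ arbitrarily. With $e_i$ as in~\eqref{eqn_e},
\[
\chi_i(p)=\res_xe_i+\sum_\alpha y_{\alpha,i}\varrho_\alpha(x),
\]
where $\alpha$ now runs over the blocks disjoint from~$\Sigma_x$.

Fix such an $\alpha$ and vary $y_\alpha$, with the other rows of its block equal to zero. By~\eqref{eqn_chi}, $\varrho_\alpha(x)$ restricts to a character of $\fn_x$, vanishes on $\fb$, and takes the value $\delta_{\alpha\beta}$ on~$f_\beta$. By Lemma~\ref{lemma_gen}, the torus $\exp(\Sigma_x^\perp)$ acts on this character with the nontrivial weight $\alpha$, so the character is additive. By Theorem~\ref{thm_add} it equals $\psi_a$ for a Whittaker class $a\in\langle\res_x\hS\rangle$ with $\omega(a)=\alpha$. Necessarily $a=\res_x\widehat\alpha$.

So $\Phi(p)=\fh(\res_xV,\eta)$, where $V=\langle\hS,e_1,\dots,e_q\rangle$, the form $\eta_a$ vanishes on $\res_x\hS$, and $\eta_a(\res_xe_i)=-y_{\alpha,i}$. The rank condition on $y$ becomes the last condition in~(3). Conversely, every admissible $V$ of dimension $|\Sigma|+q$ has this form for suitable $t_i$, so every datum satisfying (1)--(3) occurs.
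\end{proof}

\begin{corollary}\label{crl_orbit}
For every $\fh\in\cS$, the closure of $G\fh$ in $\cS$ is smooth. Each conjugacy class in this closure is reached from a conjugate of $\fh$ as a limit under a one-parameter subgroup of~$T$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_dense} the closure lies in some $\oS(\fn,q)$, so it suffices to work in a chart $\cA$ that meets~$G\fh$. There $G\fh\cap\cA=B\Phi(p)=P_uT\Phi(p)$ for some $p\in Y$, since $[\fl,\fl]\subset\Phi(p)$. Its closure is $P_u\times\overline{Tp}$. The nonzero weights of $T$ on $Y$ have the form $\sigma$ or $2\sigma$ with $\sigma\in\Sigma$, so any set of them generates a free monoid. Hence $\overline{Tp}$ is an affine space on which $T$ acts with independent weights, and both claims follow.
\end{proof}

\subsection{The main result}

Call a self-normalizing spherical subalgebra \textit{extendable} if it is a face of another one, obtained by deleting a nonempty set of spherical roots none of which is proportional to a sum of two orthogonal simple roots.

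\begin{theorem}\label{thm_main}
The map $(\fn,q)\mapsto\oS(\fn,q)$ is a bijection onto the set of irreducible components of $\cS$ from the set of pairs such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\fn$ is a self-normalizing spherical subalgebra, taken up to conjugacy;
\item $0\le q\le d(\fn)-|\cB|$, where $\cB$ is the set of blocks of $\fn$;
\item $q\ne d(\fn)$ if $\fn$ is extendable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_fam} and Theorem~\ref{thm_dense}, the pairs satisfying (1) and (2) give finitely many distinct irreducible closed sets covering~$\cS$. We must show that one of them, $\oS(\fm,r)$, lies in another if and only if $r=d(\fm)$ and $\fm$ is extendable.

Suppose $\oS(\fm,r)\subsetneq\oS(\fn,q)$. By Lemma~\ref{lemma_lim}, each spherical $\fh$ of codimension $r$ in $\fm$ that contains $[\fm,\fm]$ lies in $\fn_x$ for some $x\in X(\fn)$ with $\fg_x=\fm$. Such a point $x$ is not in the open orbit, since otherwise the two pairs would coincide. So $\fn_x\ne\fm$. There are only finitely many such $x$, because in each $G$-orbit they form a single orbit of the finite group $N_G(\fm)/N_G(\fm)^0$. If $r<d(\fm)$, then a general $\fh$ is contained in none of these finitely many proper subspaces of~$\fm$. Hence $r=d(\fm)$.

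It follows that $\omega$ is injective on~$E(\fm)$. Let $\Sigma'$ be the set of spherical roots of~$X(\fm)$. Since $\dim\fm-r=\dim\fn-q$ and $\dim\fm-\dim\fn=|\Sigma|-|\Sigma'|$, we get
\[
\dim\Omega(\fm)=|\Sigma'|+r=|\Sigma|+q\le\dim\Omega(\fn).
\]
By Lemma~\ref{lemma_Omega}, $\fm$ is extendable.

Conversely, suppose that $r=d(\fm)$ and $\fm$ is extendable. Then $\omega$ is injective on~$E(\fm)$. By Lemma~\ref{lemma_Omega} we may write $\fm=\fg_x$ for a boundary point $x\in Z$ of some $X(\fn)$ with $\Omega(\fn)=\Omega(\fm)$. Choose an admissible $V\subset E(\fn)$ with $\omega(V)=\Omega(\fn)$. Then $\res_xV=E(\fm)$, so Theorem~\ref{thm_degen} gives $[\fm,\fm]\in\oS(\fn,\dim V-|\Sigma|)$. As $\cS(\fm,r)$ is the conjugacy class of $[\fm,\fm]$, the proof is complete.
\end{proof}

Since $\cS$ is open in the variety of all subalgebras of $\fg$, the closures of these components are irreducible components of that variety as well. A subalgebra is called \textit{rigid} if its conjugacy class is open in that variety.

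\begin{corollary}
A spherical subalgebra is rigid if and only if it is self-normalizing or equals $[\fn,\fn]$ for a non-extendable self-normalizing~$\fn$.
\end{corollary}

\begin{proof}
A conjugacy class is open exactly when it is dense in a component. By Proposition~\ref{prop_fam}, $\oS(\fn,q)$ has a dense class exactly when $q=0$ or $q=d(\fn)$. The pair $(\fn,0)$ always gives a component, because $d(\fn)>0$ for extendable~$\fn$.
\end{proof}

\section{Examples}\label{sect_ex}

\begin{example}
Let $\fn$ be the Borel subalgebra opposite to~$\fb$. Then $\Sigma=\varnothing$, $E=\ft^*$, and the Whittaker classes are all the simple roots. A datum consists of a subspace $V\subset\ft^*$, a subset $J\subset\Pi\cap V$, and nonzero forms $\eta_\alpha$ on $V/\langle J\rangle$ for $\alpha\in J$. Lift these forms to elements of $\ft$ and put $\eta_\alpha=0$ for $\alpha\notin J$. Then $\fh(V,\eta)$ is generated by $V^\perp$ and the elements $f_\alpha+\eta_\alpha$. When $V=\ft^*$ and all $\eta_\alpha$ equal one nonzero central element, this is the graph of a Whittaker character.
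\end{example}

\begin{example}
Let $\fg=\mathfrak{sl}_3$, with simple roots $\alpha_1,\alpha_2$. The three-dimensional spherical subalgebras form six components.
\begin{itemize}
\item Three are Demazure embeddings, of dimension~$5$. They come from $\mathfrak{so}_3$ and from the two solvable subalgebras with $\Sigma=\Pi$.
\item Two have $\Sigma=\{\alpha_i\}$, $d(\fn)=2$ and $q=1$. They also have dimension~$5$, and they have no dense conjugacy class.
\item The last has $\fn=\mathfrak{gl}_2$ and $q=d(\fn)=1$. It is the closure of the class of the rigid subalgebra $\mathfrak{sl}_2$ and has dimension~$4$.
\end{itemize}
The pair $(\fb,2)$ gives no component, because $\fb$ is extendable.
\end{example}

\begin{example}
Let $\fg=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with standard triples $(e_i,h_i,f_i)$. Let $\fn$ be the sum of a Borel subalgebra of the diagonal in the first two summands and a Borel subalgebra of the third. Then $d(\fn)=2$, and the color graph is the disjoint union of a path with edges $\alpha_1,\alpha_2$ and a loop~$\alpha_3$. So the component $\oS(\fn,1)$ is locally $\CC^3\times\mathrm R(2,2)$ and is singular. The quadratic cone can be seen directly. The three vectors
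\[
f_1+ah_2+uh_3+a^2e_1+2ab\,e_2,\qquad f_2+bh_1+vh_3+b^2e_2+2ab\,e_1,\qquad f_3
\]
span a subalgebra if and only if $av=bu$.
\end{example}

\begin{thebibliography}{BrP}

\bibitem[AB]{AB} V.~Alexeev, M.~Brion, \textit{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[Av1]{Av1} R.~Avdeev, \textit{Degenerations of spherical subalgebras and spherical roots}, arXiv:1905.01169.

\bibitem[Av2]{Av2} R.~Avdeev, \textit{On computing the spherical roots for a class of spherical subgroups}, arXiv:2604.07056.

\bibitem[BL]{BL} P.~Bravi, D.~Luna, \textit{An introduction to wonderful varieties with many examples of type $\mathsf F_4$}, J. Algebra \textbf{329} (2011), 4--51.

\bibitem[BP]{BP} P.~Bravi, G.~Pezzini, \textit{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016), 1067--1096.

\bibitem[Br1]{Br1} M.~Brion, \textit{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

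\bibitem[Br2]{Br2} M.~Brion, \textit{The total coordinate ring of a wonderful variety}, J. Algebra \textbf{313} (2007), 61--99.

\bibitem[BrP]{BrP} M.~Brion, F.~Pauer, \textit{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv. \textbf{62} (1987), 265--285.

\bibitem[DP]{DP} C.~De Concini, C.~Procesi, \textit{Complete symmetric varieties}, in: Invariant theory, Lecture Notes in Math. \textbf{996}, Springer, 1983, 1--44.

\bibitem[EL]{EL} S.~Evens, J.-H.~Lu, \textit{On the variety of Lagrangian subalgebras, I, II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 631--668; \textbf{39} (2006), 347--379.

\bibitem[Hu]{Hu} J.\,E.~Humphreys, \textit{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.

\bibitem[Kn]{Kn} F.~Knop, \textit{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

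\bibitem[Lo1]{Lo1} I.~Losev, \textit{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009), 315--343.

\bibitem[Lo2]{Lo2} I.~Losev, \textit{Demazure embeddings are smooth}, Int. Math. Res. Not. (2009), no.~14, 2588--2596.

\bibitem[Lu1]{Lu1} D.~Luna, \textit{Grosses cellules pour les vari\'et\'es sph\'eriques}, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 267--280.

\bibitem[Lu2]{Lu2} D.~Luna, \textit{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem[Lu3]{Lu3} D.~Luna, \textit{Sur les plongements de Demazure}, J. Algebra \textbf{258} (2002), 205--215.

\bibitem[SV]{SV} Y.~Sakellaridis, A.~Venkatesh, \textit{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Ti]{Ti} D.\,A.~Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

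\end{thebibliography}

\end{document}
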